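\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={390pt,625pt},centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title[On the concentration of idempotents]{On the $L^p$ concentration of idempotents\\ on measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study where the $L^p$ mass of an exponential sum with coefficients $0$ and $1$ can lie. We prove that for any symmetric measurable set $E\subset\T^d$ of positive measure, there is one sequence of such sums whose $L^p$ mass concentrates entirely on $E$ for every $p>0$ with $p\notin2\N$. This settles the range $0<p\le1$ left open by Bonami and R\'ev\'esz; for $p\le 1/2$ no positive level of concentration was known. More generally, the distribution of the mass can be prescribed, and it can be prescribed independently for different non-even exponents. On open sets we obtain a power rate of concentration. Finally, for even $p$ we show that measurable sets and open sets have the same concentration constant.
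\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a problem on exponential sums that dates from the late 1970s. An \emph{idempotent} on the torus $\T^d=\R^d/\Z^d$ is a function
\[
f(x)=\sum_{n\in\Ga}e(n\cdot x),\qquad e(\theta):=e^{2\pi i\theta},
\]
with $\Ga\subset\Z^d$ finite and non-empty. For $p>0$, the share of its $L^p$ mass that lies on a measurable set $E$ is
\[
\mu_{p,f}(E):=\int_E|f|^p\,dx\Big/\int_{\T^d}|f|^p\,dx .
\]
Since $|f|$ is even, one considers \emph{symmetric} sets, $E=-E$. The modulus of an idempotent is largest at the origin. Can it nevertheless place a fixed share of its mass on an arbitrary symmetric set? In one dimension, define
\begin{equation}\label{constants}
\gamma_p:=\inf_E\,\sup_f\,\mu_{p,f}(E),
\end{equation}
where $f$ runs over idempotents and $E$ over symmetric measurable subsets of $\T$ of positive measure. Let $c_p\ge\gamma_p$ be the same quantity with $E$ restricted to non-empty symmetric open sets.

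The case $p=2$ arose in the study of convolution operators of restricted weak type \cite{Cow78,Ash84}. By work of Anderson, Ash, Jones, Rider and Saffari \cite{AAJRS07} and of D\'echamps-Gondim, Piquard-Lust and Queff\'elec \cite{DPQ83},
\[
\gamma_2=c_2=\sup_{t>0}\frac{2\sin^2t}{\pi t}=0.4613\ldots.
\]
The authors of \cite{AAJRS07} proved that $\gamma_p>0$ for all $p>1$, and conjectured that concentration fails at $p=1$. Bonami and R\'ev\'esz \cite{BR09} disproved this conjecture. They showed that $c_p=1$ for all $p\notin2\N$. For measurable sets they showed that $\gamma_p>0$ when $p>1/2$, and that $\gamma_p=1$ when $p>1$ and $p\notin2\N$. In \cite{BR10} they proved that $\gamma_1>0.96$. Two questions remained, and to our knowledge have stayed open. Is $\gamma_p$ positive when $0<p\le1/2$? Is $\gamma_p=1$ when $p\le1$, and in particular in $L^1$? See \cite{Ash10} for a survey of the subject.

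\subsection{Main results}

Our first result answers both questions, in every dimension. Moreover the idempotents need not depend on $p$. We say that an idempotent has \emph{gaps at least $L$} if any two of its frequencies are at distance at least $L$.

\begin{thm}\label{thm_full}
Fix $d\ge1$, and let $E\subset\T^d$ be a symmetric measurable set of positive measure. There is a sequence of idempotents $f_j$, with gaps tending to infinity, such that
\[
\lim_{j\to\infty}\mu_{p,f_j}(E)=1\qquad\text{for every $p>0$ with $p\notin2\N$.}
\]
In particular, $\gamma_p=1$ for every such $p$.
\end{thm}

The restriction on $p$ is necessary, since $\gamma_p\le1/2$ for $p\in2\N$ (see \S\ref{sec_even}).

Second, we show that away from the even integers, symmetry is the only constraint on the distribution of the mass, even when many exponents are considered at once.

\begin{thm}\label{thm_universal}
Fix $d\ge1$ and a compact set $P\subset(0,\infty)\setminus2\N$. For each $p\in P$ let $w_p$ be an even probability density on $\T^d$, and suppose that $p\mapsto w_p$ is continuous into $L^1(\T^d)$. Given measurable sets $E_1,\dots,E_r\subset\T^d$ and $\ep>0$, there are idempotents $f$ with arbitrarily large gaps such that
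\[
\Big|\mu_{p,f}(E_i)-\int_{E_i}w_p(x)\,dx\Big|<\ep\qquad\text{for all $p\in P$ and $1\le i\le r$.}
\]
\end{thm}

For example, given three symmetric sets of positive measure, a single idempotent can have almost all of its $L^{1/2}$ mass on the first, almost all of its $L^1$ mass on the second, and almost all of its $L^3$ mass on the third.

Third, on open sets the error can be made as small as a power of the degree.

\begin{thm}\label{thm_rate}
Let $P\subset(0,\infty)\setminus2\N$ be compact, let $E\subset\T$ be non-empty, symmetric and open, and let $0<\eta<1$. There exists $\alpha>0$ with the following property. For every sufficiently large $N$ there is an idempotent $f$ with frequencies in $\{1,\dots,N\}$ and gaps at least $N^{1-\eta}$, such that $\mu_{p,f}(E)\ge1-N^{-\alpha}$ for all $p\in P$.
\end{thm}

In general no rate better than a power is possible. Indeed, $|f(x)|\ge\frac12\|f\|_\infty$ for $|x|\le1/(6N)$, so this interval carries a share of at least $2^{-p}/(3N)$ of the mass.

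Finally, let $c_p^+\ge c_p$ be the constant for open sets obtained when $f$ in \eqref{constants} may be any nonzero trigonometric polynomial with non-negative coefficients.

\begin{thm}\label{thm_even}
For every $p>0$ with $p\ne2$, we have $\gamma_p=c_p=c_p^+$.
\end{thm}

Together with the known case $p=2$, this shows that $\gamma_p=c_p$ for all $p>0$.

\subsection{Relation to earlier work and open problems}

Our method comes from the work of Gressman, Guo, Pierce, Roos and Yung on the strict majorant property \cite[\S4]{GGPRY21}. They perturb the constant function $1$ by small exponentials whose frequencies satisfy a single primitive integer relation. In the Taylor expansion of the $L^p$ norm, the first term that depends on the signs of the coefficients is then a product of generalized binomial coefficients. This term is negative when the two orders exceed $p/2$ and have opposite parity. That use of binomial coefficients goes back to Hardy and Littlewood \cite{HL35}, Boas \cite{Boa63}, and Bennett and Bez \cite{BB12}.

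We replace the sign in this expansion by a character $e(k\cdot x)$ of a new variable $x$. The lowest-order term becomes a small multiple of $\cos(2\pi k\cdot x)$, and under products of independent copies these small terms add. Because one of them is negative, they generate every even function of $x$, with arbitrary dependence on $p$ (Theorem~\ref{thm_positive}). The expansion needs small coefficients, which idempotents do not have. Our second ingredient removes this obstacle: when $p\ne2$, idempotents can imitate any polynomial with non-negative coefficients (Proposition~\ref{prop_imitate}).

Several other tools are borrowed. Bonami and R\'ev\'esz \cite{BR09}, building on Mockenhaupt and Schlag \cite{MS09}, already used idempotents in two variables, their marginal integrals, and products of them. Lemma~\ref{lem_peak} is a version of their peaking at the origin with large gaps; we include a proof because we need uniformity in $p$. Lemma~\ref{lem_descent} is a form of Fej\'er's classical lemma. Amplifying a small gain by products goes back to Katznelson (see \cite{Bac73}), and quantitative forms of this, like the one in \S\ref{sec_rate}, appear in \cite{GR04,MS09}.

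For a single exponent, Theorem~\ref{thm_even} and the equality $c_p=1$ from \cite{BR09} give a second proof that $\gamma_p=1$. The simultaneous statements in Theorems~\ref{thm_full}--\ref{thm_rate} use the Taylor expansion. None of our proofs relies on the results of \cite{BR09}.

We do not determine $\gamma_p$ for even $p\ge4$. It is known that $0.495<\gamma_4\le1/2$, and that $0.483<\gamma_p\le1/2$ for larger even $p$ \cite{BR09}. Theorem~\ref{thm_even} reduces this remaining question to open sets and non-negative coefficients.

\subsection{Notation}

We write $\N=\{1,2,\dots\}$. Every torus carries its Haar probability measure, and $\|z\|$ is the distance from $z\in\T$ to $0$. A \emph{positive definite polynomial} is a nonzero trigonometric polynomial with non-negative coefficients. For real $s$ and integers $j\ge0$,
\[
\binom{s}{j}=\frac{s(s-1)\cdots(s-j+1)}{j!}.
\]
The letter $P$ always denotes a compact subset of $(0,\infty)$.

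\section{Preliminaries}

We will build idempotents in the variable $x\in\T^d$ together with auxiliary variables $y\in\T^m$, where $m$ may change from one function to the next. In this section we explain how to integrate out the auxiliary variables and how to remove them.

\subsection{Marginals}

Let $H$ be a continuous function on $\T^d\times\T^m$ that is not identically zero. Its \emph{marginal} is
\[
W_H(p,x):=\int_{\T^m}|H(x,y)|^p\,dy\Big/\int_{\T^d\times\T^m}|H|^p .
\]
This is continuous in $(p,x)$ and is a probability density in $x$. It is even in $x$ if $H$ has real Fourier coefficients, and it does not change when $H$ is multiplied by a nonzero constant. If $H_j\to H$ uniformly, then $W_{H_j}\to W_H$ uniformly on $P\times\T^d$.

If $H_1$ and $H_2$ are nonzero trigonometric polynomials, their \emph{independent product} is $H(x,y_1,y_2)=H_1(x,y_1)H_2(x,y_2)$. By Fubini's theorem,
\begin{equation}\label{product}
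W_H(p,x)=\frac{W_{H_1}(p,x)\,W_{H_2}(p,x)}{\int_{\T^d}W_{H_1}(p,x')\,W_{H_2}(p,x')\,dx'} .
\end{equation}
An independent product of positive definite polynomials is positive definite.

\subsection{Separated idempotents}

We call an idempotent $F$ on $\T^d\times\T^m$ \emph{separated} if each of its frequencies $(n,\nu)\in\Z^d\times\Z^m$ is determined by its auxiliary part $\nu$. The independent product of two separated idempotents is a separated idempotent. Indeed, its frequencies are $(n_1+n_2,\nu_1,\nu_2)$, and $(\nu_1,\nu_2)$ determines the term taken from each factor.

\begin{lemma}\label{lem_descent}
Let $F$ be a separated idempotent on $\T^d\times\T^m$, and for $R\in\N$ set
\[
f_R(x):=F(x,Rx_1,R^2x_1,\dots,R^mx_1).
\]
For large $R$ this is an idempotent on $\T^d$, and its gaps tend to infinity with $R$. For each measurable $E\subset\T^d$, uniformly in $p\in P$,
\[
\lim_{R\to\infty}\mu_{p,f_R}(E)=\int_EW_F(p,x)\,dx .
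\]
\end{lemma}

\begin{proof}
A frequency $(n,\nu)$ of $F$ becomes $n+(\sum_i\nu_iR^i,0,\dots,0)$. For each nonzero $\nu\in\Z^m$ we have $|\sum_i\nu_iR^i|\to\infty$. Applying this to differences of auxiliary parts proves the first assertion.

Next we claim that for every continuous $\Phi$ on $\T^d\times\T^m$,
\begin{equation}\label{fejer}
\int_E\Phi(x,Rx_1,\dots,R^mx_1)\,dx\longrightarrow\int_E\int_{\T^m}\Phi(x,y)\,dy\,dx .
\end{equation}
For $\Phi=e(n\cdot x+\nu\cdot y)$ the two sides agree if $\nu=0$. If $\nu\neq0$ the right side vanishes, and the left side tends to $0$ by the Riemann--Lebesgue lemma. Both sides are linear functionals of norm at most $1$ on $C(\T^{d+m})$. Hence \eqref{fejer} holds for all $\Phi$, uniformly on compact subsets of $C(\T^{d+m})$. Apply it on the compact set $\{|F|^p:p\in P\}$, once with $E$ and once with $\T^d$, and divide.
\end{proof}

\section{A reduction to non-negative coefficients}

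Theorems~\ref{thm_full} and \ref{thm_universal} reduce to the following result, which we prove in \S\ref{sec_setup} and \S\ref{sec_positive}.

\begin{thm}[Positive definite case]\label{thm_positive}
Suppose that $P\cap2\N=\emptyset$. Let $w$ be a positive continuous function on $P\times\T^d$ such that each $w(p,\cdot)$ is an even probability density. Then $w$ is a uniform limit of marginals of positive definite polynomials.
\end{thm}

The reduction rests on the next proposition.

\begin{prop}\label{prop_imitate}
Suppose that $2\notin P$. The marginal of any positive definite polynomial is a uniform limit on $P\times\T^d$ of marginals of separated idempotents.
\end{prop}

We first deduce the two theorems from these statements.

\begin{proof}[Proof of Theorem~\ref{thm_universal}]
Let $K$ be a Fej\'er kernel on $\T^d$, and for $0<\delta<1$ put
\[
w(p,x)=(1-\delta)(w_p*K)(x)+\delta .
\]
This function satisfies the hypotheses of Theorem~\ref{thm_positive}. The set $\{w_p:p\in P\}$ is compact in $L^1$, so we may choose $K$ and $\delta$ with $\|w(p,\cdot)-w_p\|_{L^1}<\ep/3$ for all $p\in P$. Theorem~\ref{thm_positive} and Proposition~\ref{prop_imitate} give a separated idempotent $F$ with $|W_F-w|<\ep/3$ on $P\times\T^d$. By Lemma~\ref{lem_descent}, applied to each $E_i$, the idempotent $f_R$ has the required property for all large $R$.
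\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_full}]
Let $P_j$ be the set of $p\in[1/j,j]$ at distance at least $1/j$ from $2\N$. Theorem~\ref{thm_universal}, with $w_p=\mathbf 1_E/|E|$ for all $p$, gives an idempotent $f_j$ with gaps at least $j$ such that $\mu_{p,f_j}(E)>1-1/j$ for $p\in P_j$. Every $p>0$ with $p\notin2\N$ lies in $P_j$ for all large $j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_imitate}}

We will give each term of the polynomial its own frequency in a new variable $z$, and then force $z$ to be close to $0$. The following lemma, proved at the end of the section, makes the second step possible.

\begin{lemma}\label{lem_peak}
Suppose that $2\notin P$. There are separated idempotents $D_N(z,t)$ on $\T\times\T^{m_N}$ such that for each $\delta>0$,
\[
\lim_{N\to\infty}\,\sup_{p\in P}\int_{\|z\|\ge\delta}W_{D_N}(p,z)\,dz=0 .
\]
\end{lemma}

Let $H(x,y)$ be a positive definite polynomial. By approximating its coefficients by rationals and clearing denominators, we may assume that they are integers. Repeating each frequency according to its coefficient, we write
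\[
H(x,y)=\sum_{i=1}^re(n_i\cdot x+\nu_i\cdot y).
\]
Now define
\[
B(x,y,z):=\sum_{i=1}^re(n_i\cdot x+\nu_i\cdot y+iz),\qquad F_N(x,y,z,t):=B(x,y,z)\,D_N(z,t),
\]
and regard $(y,z,t)$ as the auxiliary variables of $F_N$. Its terms are indexed by an index $i$ and a frequency $(a,b)$ of $D_N$, and the corresponding frequency is $(n_i,\nu_i,i+a,b)$. Since $D_N$ is separated, $b$ determines $a$, and then $i+a$ determines $i$. Thus $F_N$ is a separated idempotent.

Integrating first in $t$ shows that, up to a factor independent of $x$, the marginal $W_{F_N}(p,x)$ equals
\[
\int_\T\Big(\int_{\T^m}|B(x,y,z)|^p\,dy\Big)W_{D_N}(p,z)\,dz .
\]
The inner integral is uniformly continuous in $(p,x,z)$, and $B(x,y,0)=H(x,y)$. By Lemma~\ref{lem_peak}, the displayed expression converges to $\int|H(x,y)|^p\,dy$ uniformly on $P\times\T^d$. After normalizing, we obtain $W_{F_N}\to W_H$ uniformly. This proves the proposition.

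\subsection{Proof of Lemma~\ref{lem_peak}}

Let $u(\theta)=|1+e(\theta)|^p$, so that $u(\theta)=(2\cos\pi\theta)^p$ for $|\theta|\le1/2$. Integrating the derivative of $(\cos\pi\theta)^{p+1}\sin((2j+1)\pi\theta)$ over this interval gives
\[
(p+2j+2)\,\widehat u(j+1)=(p-2j)\,\widehat u(j).
\]
Since $\widehat u(0)>0$ and $p\ne2$, both $\widehat u(1)$ and $\widehat u(2)$ are nonzero.

Consider
\[
G(z,y):=(1+e(y))(1+e(z+2y)).
\]
Its frequencies in $y$ are $0,1,2,3$, so it is a separated idempotent. The Fourier coefficients $g_j(p)$ of $W_G(p,\cdot)$ are real and even in $j$, and
\[
g_1(p)=\widehat u(1)\,\widehat u(2)/\widehat u(0)^2\ne0 .
\]
Next set $V(z,t,y,y'):=G(z-t,y)\,G(t,y')$, with auxiliary variables $(t,y,y')$. The frequencies in $y$ and $y'$ determine the term taken from each factor, so $V$ is again a separated idempotent. Its marginal is the convolution of $W_G$ with itself:
\[
W_V(p,z)=\sum_{j\in\Z}g_j(p)^2\cos(2\pi jz).
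\]
It follows that $W_V(p,0)-W_V(p,z)\ge2g_1(p)^2(1-\cos2\pi z)$, which is positive for $z\ne0$.

Let $D_N$ be the independent product of $N$ copies of $V$, and put $v(p,z)=W_V(p,z)/W_V(p,0)$. By \eqref{product}, $W_{D_N}=v^N/\int v^N\,dz$. Fix $\delta>0$. By compactness there is $0<\tau<1$ such that $v\le\tau$ whenever $p\in P$ and $\|z\|\ge\delta$. There is also $0<\delta'<1/2$ such that $v\ge\sqrt\tau$ whenever $p\in P$ and $\|z\|\le\delta'$. The integral in the lemma is therefore at most $\tau^{N/2}/(2\delta')$, which tends to $0$.

\section{Initial setup for the positive definite case}\label{sec_setup}

In this section we carry out the Taylor expansion of \cite{GGPRY21} in a product form. Implied constants may depend on $P$ and on the vector $c$ below, but not on $p\in P$, $x$, $j$ or $\ep$.

For $0<\ep\le1/2$, let
\[
u_\ep(\theta):=|1+\ep e(\theta)|^p=(1+\ep e(\theta))^{p/2}(1+\ep e(-\theta))^{p/2}.
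\]
The numbers $\binom{p/2}{l}$ are bounded uniformly for $p\in P$ and $l\ge0$, since their absolute values do not increase once $l>p/2$. Multiplying the two binomial series therefore gives
\begin{equation}\label{coeff}
\widehat{u_\ep}(j)=\sum_{l\ge0}\binom{p/2}{l+|j|}\binom{p/2}{l}\ep^{|j|+2l}
=\ep^{|j|}\Big(\binom{p/2}{|j|}+O(\ep^2)\Big).
\end{equation}

Fix a nonzero $k\in\Z^d$ and a vector $c=(c_1,\dots,c_m)\in\N^m$, where $m=0$ is allowed. Define the positive definite polynomial
\[
H_\ep(x,y):=\big(1+\ep e(k\cdot x-c\cdot y)\big)\prod_{i=1}^m\big(1+\ep e(y_i)\big).
\]
The $m+1$ exponentials here have $y$-frequencies $-c$ and the coordinate vectors of $\Z^m$. The integer relations among these are exactly the multiples of the primitive vector $(1,c_1,\dots,c_m)$. Expand each factor of $|H_\ep|^p$ in its absolutely convergent Fourier series and integrate in $y$. Only these multiples survive:
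\begin{equation}\label{expansion}
\int_{\T^m}|H_\ep(x,y)|^p\,dy=\sum_{j\in\Z}\widehat{u_\ep}(j)\prod_{i=1}^m\widehat{u_\ep}(jc_i)\;e(jk\cdot x).
\end{equation}

Put $r=1+c_1+\dots+c_m$ and
\[
b_c(p):=\prod_{i=1}^m\binom{p/2}{c_i}.
\]
By \eqref{coeff}, the term $j=0$ in \eqref{expansion} is $1+O(\ep^2)$; since $k\ne0$, it is also the integral of \eqref{expansion} over $x$. The terms $j=\pm1$ together contribute
\[
\ep^r\,p\,b_c(p)\cos(2\pi k\cdot x)+O(\ep^{r+2}).
\]
The terms with $|j|\ge2$ contribute $O(\ep^{2r})$. Since $2r\ge r+1$, we arrive at the following statement.

\begin{prop}\label{prop_taylor}
As $\ep\to0$, uniformly on $P\times\T^d$,
\[
\log W_{H_\ep}(p,x)=\ep^r\,p\,b_c(p)\cos(2\pi k\cdot x)+O(\ep^{r+1}).
\]
\end{prop}

Marginals can be multiplied but not divided, so we may only use combinations of the functions $b_c$ with non-negative weights. The next lemma shows that this is no restriction. It is the only place where we need to exclude all the even integers.

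\begin{lemma}\label{lem_cone}
Suppose that $P\cap2\N=\emptyset$. Then the closed convex cone $\mathcal C$ generated by the functions $b_c$ is the space of all real continuous functions on $P$.
\end{lemma}

\begin{proof}
A product of two functions $b_c$ is another such function, so $\mathcal C$ is closed under multiplication. It contains $1$ and $p/2$. Choose an integer $a>\frac12\max P$, and set
\[
\psi(p):=-\binom{p/2}{a}\binom{p/2}{a+1}=\frac{a-p/2}{a+1}\binom{p/2}{a}^2 .
\]
Then $-\psi=b_{(a,a+1)}\in\mathcal C$. Since $p/2$ is never an integer, $\psi>0$ on $P$. Choose $\delta>0$ with $\delta\psi\le1$ on $P$. The functions
\[
(1-\delta\psi)^N-1=\sum_{j=1}^N\binom Nj\delta^j(-\psi)^j
\]
belong to $\mathcal C$ and converge uniformly to $-1$. Hence $-1\in\mathcal C$, so $\mathcal C$ contains every real polynomial in $p$. The Weierstrass approximation theorem completes the proof.
\end{proof}

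\section{Theorem \ref{thm_positive}: the positive definite case}\label{sec_positive}

Let $\mathcal L$ be the set of real continuous functions $\phi$ on $P\times\T^d$ for which
\[
e^{\phi(p,x)}\Big/\int_{\T^d}e^{\phi(p,x')}\,dx'
\]
is a uniform limit of marginals of positive definite polynomials. We must show that $\log w\in\mathcal L$.

The set $\mathcal L$ is closed under uniform limits, and by \eqref{product} it is closed under addition. It contains every continuous function of $p$ alone, as we see by taking $H=1$. It also contains $\log W_{H_\ep}$ for each polynomial $H_\ep$ of \S\ref{sec_setup}.

Fix $k\ne0$, a vector $c$, and $\lambda\ge0$. Then $\lfloor\lambda\ep^{-r}\rfloor\log W_{H_\ep}\in\mathcal L$. Letting $\ep\to0$ and using Proposition~\ref{prop_taylor}, we find that
\[
\lambda\,p\,b_c(p)\cos(2\pi k\cdot x)\in\mathcal L .
\]
Now take sums and limits, and apply Lemma~\ref{lem_cone}. Since $p$ is bounded away from $0$ on $P$, this gives
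\[
\beta(p)\cos(2\pi k\cdot x)\in\mathcal L
\]
for every real continuous $\beta$ on $P$. The same holds for $k=0$, as noted above.

Finally, $\log w$ is continuous and is even in $x$. Its Fej\'er means in $x$ are finite sums of functions of the form $\beta(p)\cos(2\pi k\cdot x)$, and they converge to $\log w$ uniformly on $P\times\T^d$. Therefore $\log w\in\mathcal L$. This proves Theorem~\ref{thm_positive}, and with it Theorems~\ref{thm_full} and \ref{thm_universal}.

\section{Theorem \ref{thm_rate}: the rate of concentration}\label{sec_rate}

Fix $x_0\in E$. Choose a positive even continuous probability density on $\T$ that is less than $1/2$ off $E$ and greater than $9$ at $x_0$. Theorem~\ref{thm_positive} and Proposition~\ref{prop_imitate} give a separated idempotent $F$ on $\T\times\T^m$, with $m\geq1$, such that for all $p\in P$,
\begin{equation}\label{contrast}
W_F(p,x_0)\ge8,\qquad W_F(p,x)\le1\quad\text{for }x\notin E .
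\end{equation}
Let $C$ bound the coordinates of the differences of frequencies of $F$, and put $\Phi_p=|F|^p/\int|F|^p$. Fix an integer $R\ge2C+1$ so large that, for all $p\in P$, the function $\Phi_p$ changes by at most $1$ when each coordinate changes by at most $1/R$. Fix an integer $K$ with $K/(K+1)>1-\eta$. For large $J$, define
\[
f(x):=\prod_{j=KJ}^{(K+1)J-1}F\big(x,R^{jm+1}x,\dots,R^{jm+m}x\big).
\]

We first examine the frequencies of $f$. Take two different terms in the expansion of this product. Since $F$ is separated, their frequencies differ by
\[
n+\sum_{KJm<i\le(K+1)Jm}\delta_iR^i,
\]
where $|n|\le CJ$, $|\delta_i|\le C$, and the integers $\delta_i$ are not all zero. As $R\ge2C+1$, the sum over $i$ has absolute value between $\frac12R^{KJm+1}$ and $\frac12R^{(K+1)Jm+1}$. So for large $J$, the function $f$ is an idempotent with gaps at least $R^{KJm}$, and its frequency set has diameter at most $R^{(K+1)Jm+1}$.

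Next we estimate its mass. Write $x\in[0,1)$ in base $R$ as $x=\sum_{i\ge1}d_iR^{-i}$. Let $I$ be one of the $R$ intervals on which $d_1$ is constant, and let $x_I$ be any point of $I$. Define
\[
X_j(x):=\Phi_p\big(x_I,d_{jm+2}/R,\dots,d_{jm+m+1}/R\big).
\]
Modulo $1$, the number $R^ix$ is within $1/R$ of $d_{i+1}/R$. Hence for $x\in I$,
\[
\max(X_j-1,0)\le\Phi_p\big(x,R^{jm+1}x,\dots,R^{jm+m}x\big)\le X_j+1 .
\]
The $X_j$ depend on disjoint sets of digits, so they are independent for the normalized measure on $I$. The mean of each is a Riemann sum that lies within $1$ of $W_F(p,x_I)$. Writing $A=(\int|F|^p)^J$, we conclude that
\[
\max\big(W_F(p,x_I)-2,\,0\big)^J\le\frac1{A|I|}\int_I|f|^p\,dx\le\big(W_F(p,x_I)+2\big)^J .
\]
If $I$ meets the complement of $E$, choose $x_I\notin E$; by \eqref{contrast} the upper bound is at most $3^J$. If $I$ contains $x_0$, choose $x_I=x_0$; the lower bound is then at least $6^J$. Thus
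\[
\mu_{p,f}(\T\setminus E)\le\frac{3^J}{R^{-1}6^J}=R\,2^{-J}\qquad\text{for all }p\in P .
\]

Given a large $N$, take the largest $J$ with $R^{(K+1)Jm+1}<N$, and translate the frequencies of $f$ into $\{1,\dots,N\}$. This does not change $|f|$. The gaps are at least a fixed multiple of $N^{K/(K+1)}$, and so exceed $N^{1-\eta}$. Moreover $R\,2^{-J}\le N^{-\alpha}$ for any fixed $\alpha<\log2/((K+1)m\log R)$, once $N$ is large. This proves Theorem~\ref{thm_rate}.

\section{Cases when full concentration fails}\label{sec_even}

\subsection{The upper bound when $p\in2\N$}

We recall the standard obstruction. If $p\in2\N$ and $f$ is a positive definite polynomial on $\T$, then $|f|^p$ has non-negative Fourier coefficients. In particular $\int|f|^p\cos(2\pi x)\,dx\ge0$. For $0<\delta<1$ and $E=\{x:\cos2\pi x<-1+\delta\}$, this gives
\[
0\le-(1-\delta)\mu_{p,f}(E)+\big(1-\mu_{p,f}(E)\big).
\]
Hence $\mu_{p,f}(E)\le1/(2-\delta)$, and so $\gamma_p\le c_p\le c_p^+\le1/2$.

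\subsection{Proof of Theorem~\ref{thm_even}}

Fix $p\ne2$. It suffices to prove that $\gamma_p\ge c_p^+$, and we may assume that $c_p^+>0$. Let $0<\kappa<c_p^+$, let $J\ge2$ be an integer, and let $E\subset\T$ be a symmetric measurable set of positive measure. We will take a polynomial that concentrates on a small open set and move its mass to density points of $E$.

Put $\beta=1/(2J)$ and $\delta=\beta/2$, and let $U$ be the set of points at distance less than $\delta/J$ from $\pm\beta$. By the definition of $c_p^+$, there is a positive definite polynomial $h$ with $\mu_{p,h}(U)>\kappa$. Let $a$ be an irrational density point of $E$; then $-a$ is a density point too.

For $0<s\le1/2$, let $\Delta_s(x)=\max(1-\|x\|/s,0)$. This function has non-negative Fourier coefficients. Define
\[
H_s(x,y):=\Delta_\delta(y)\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)\Delta_s(x-ja)\,h(y+j\beta).
\]
Its Fourier coefficient at $(n,\nu)$ is
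\[
\widehat{\Delta_s}(n)\sum_{l\in\Z}\widehat h(l)\,\widehat{\Delta_\delta}(\nu-l)\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)e\big(j(l\beta-na)\big).
\]
This is non-negative, because the last sum is a value of the Fej\'er kernel.

For small $s$ the functions $\Delta_s(x-ja)$ with $|j|<J$ have disjoint supports. Hence
\[
\int_\T|H_s(x,y)|^p\,dy=\sum_{|j|<J}M_j\,\Delta_s(x-ja)^p,
\]
where
\[
M_j:=\Big(1-\frac{|j|}J\Big)^p\int_\T\Delta_\delta(y)^p\,|h(y+j\beta)|^p\,dy .
\]
The arcs $j\beta+(-\delta,\delta)$ are disjoint, and $\Delta_\delta(y)\ge1-1/J$ for $\|y\|<\delta/J$. Therefore
\[
\sum_{|j|<J}M_j\le\int_\T|h|^p,\qquad M_1+M_{-1}\ge(1-1/J)^{2p}\int_U|h|^p .
\]
As $s\to0$, the integral of $\Delta_s(x\mp a)^p$ over $\T\setminus E$ is $o(s)$, while its integral over $\T$ is $2s/(p+1)$. It follows that for all sufficiently small $s$,
\begin{equation}\label{transplant}
\int_EW_{H_s}(p,x)\,dx>(1-1/J)^{2p}\kappa .
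\end{equation}

Fix such an $s$. The Fej\'er means of $H_s$ have non-negative coefficients and converge to $H_s$ uniformly, so \eqref{transplant} also holds with a positive definite polynomial in place of $H_s$. By Proposition~\ref{prop_imitate} and Lemma~\ref{lem_descent}, with $P=\{p\}$, there are idempotents $f$ with arbitrarily large gaps such that $\mu_{p,f}(E)>(1-1/J)^{2p}\kappa$. Letting $J\to\infty$ and $\kappa\to c_p^+$ gives $\gamma_p\ge c_p^+$, as required.

\end{document}
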